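# Spin precession among randomly placed moments: Exact long-time laws at arbitrary fluctuation rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time polarization of a spin in the $r^{-\mu}$ fields of randomly placed moments that reorient with rate $\nu$ in $d$ dimensions. The ratio of $\nu$ to the field width is arbitrary. For uniaxial moments we prove a decay $\propto(\nu t)^{-d/2\mu}$ and calculate its amplitude, which depends on $d/\mu$ alone. The power law is shown to persist for correlated positions and for interacting moments whose dynamics has a spectral gap. A longitudinal field lowers its amplitude. For moments with cubic symmetry the asymptotic decay is a stretched exponential even if the fluctuations are slow. We obtain its exact coefficient and, for $d/\mu<4/3$, its exact prefactor.

PACS numbers: 76.75.+i, 76.20.+q, 76.60.Es

Muon spin relaxation ($\mu$SR) and related methods infer the dynamics of a local field $\mathbf H(t)$ from the precession

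$$\frac{d\mathbf S}{dt}=\mathbf S\times\mathbf H \tag{1}$$

of a probe spin. The classical theory treats Gaussian fields [1]. For dilute field sources, one usually averages a motionally narrowed exponential decay over the surroundings of the probe. This gives the root exponential of Uemura *et al.* [2], and similar stretched exponentials for defect spins [3]. Recent extensions of the $\mu$SR theory include static field components and memory effects in Gaussian fields [4], or use strong collision models for Lorentzian fields [5].

The work closest to ours is that of Scheffler and Maass [6]. They studied eq. (1) for randomly placed magnetic clusters with fields $\propto r^{-\mu}$, calculated the static field distribution and its width $W$, and treated the dynamics by scaling arguments and simulations. With

$$\beta=d/2\mu<1,$$

they found the following. For $\nu\gg W$ the decay is a stretched exponential with exponent $\beta$. For $\nu\ll W$ it is exponential if the clusters have several easy axes. If they have only one, a tail $t^{-\beta}$ appears in both regimes, because the flip of a very close cluster hardly changes the precession axis. The constants in these laws remained undetermined.

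In this Letter we derive the exact asymptotics for every $\nu/W$. For $d=\mu$ and $t\to\infty$ our results reduce to

$$\langle S_z(t)\rangle\simeq\frac{2}{3\pi^{3/2}}\,(\nu t)^{-1/2}\qquad\text{(uniaxial)}, \tag{2}$$

$$\langle S_z(t)\rangle\simeq\exp\left[-\left(\frac{32W^2t}{3\pi\lambda}\right)^{1/2}-\frac{2W^2}{3\pi\lambda^2}\right]\qquad\text{(multiaxial)}. \tag{3}$$

Here $\lambda=6\nu/5$, and $\simeq$ means that the ratio of the two sides tends to one. Equation (3) shows that the exponential law of Ref. [6] can only be a transient. The general results are eqs. (17), (26) and (27). Of these, eq. (26) also covers interactions, correlated positions and an applied field.

We use the model of Ref. [6]. Point clusters form a Poisson process of density $n$, and their easy axes are independent and isotropically distributed. Cluster $i$, at distance $r_i$ from the probe ($r_1\le r_2\le\dots$), contributes the field $\mathbf h_i=\mathbf m_i/r_i^\mu$, where $|\mathbf m_i|=m$. In the uniaxial case $\mathbf m_i=m\sigma_i\mathbf e_i$, and $\sigma_i=\pm1$ flips with rate $\nu=\lambda/2$. In the multiaxial case $\mathbf m_i$ is redrawn with rate $\lambda$ from its six cubic directions, so that it jumps with total rate $\nu=5\lambda/6$. The moments are in equilibrium and $\mathbf S(0)=\hat{\mathbf z}$. The width $W\propto mn^{\mu/d}$ is defined by the characteristic function $\exp[-(Wk)^{2\beta}]$ of the field. For $d=\mu$ it equals $\pi nV_dm/4$, where $V_d$ is the volume of the unit ball.

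An overbar denotes the equilibrium average at fixed positions and axes, and $\langle\dots\rangle$ includes the average over these configurations. For functions of the moments we use the scalar product $(f,f')=\overline{f^*\cdot f'}$ and its norm $\|f\|$. Let $-D$ generate the cluster dynamics. Its Dirichlet form is $\mathcal E(f,f')=(f,Df')$, and

$$\mathcal E(f)\equiv\mathcal E(f,f)=\tfrac12\,\overline{\textstyle\sum_{\rm jumps}(\text{rate})\,|\text{change of }f|^2}. \tag{4}$$

As usual, $D$ is defined by closure from the local functions, i.e. those depending on finitely many moments. The letters $c,C$ denote positive constants that may change from line to line. They do not depend on $t$, $m$ or the configuration.

In the uniaxial case we admit a much larger class of systems. The total field is $\mathbf H=B\hat{\mathbf z}+\mathbf H'$ with $\mathbf H'=\sum_i\mathbf h_i$, where $B$ acts on the probe only. The moments may follow any reversible single-flip Markov dynamics whose rules are translation invariant, do not involve the probe, and satisfy three conditions:

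(a) $\overline{\mathbf m_i}=0$, and all jump rates are at most $C\lambda$.

(b) There is a spectral gap, $\mathcal E(f)\ge\lambda\|f-\bar f\|^2$.

(c) $\overline{(\sum_ia_i\sigma_i)^2}\ge c\sum_ia_i^2$ for all real $a_i$.

The positions may form any translation invariant point process of density $n$, independent of the axes, for which

$$\langle\Lambda^\beta\rangle<\infty,\qquad\Lambda=r_2^{2\mu}\Big(1+\sum_{i\ge2}r_i^{-2\mu}\Big). \tag{5}$$

The original model has these properties. So do Ising moments with absolutely summable interactions at high temperature, placed for example on a randomly diluted lattice [7]. Conditions (a) and (b) also hold in the multiaxial model. In the derivations we set $\lambda=1$.

We begin with a bound that holds in every configuration. Let $G(t)$ be the polarization averaged over the cluster dynamics only. The stochastic Liouville equation [8] gives

$$G(t)=(\hat{\mathbf z},e^{tL}\hat{\mathbf z}),\qquad L=A-D,\qquad Af=\mathbf H\times f. \tag{6}$$

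Since $A$ is anti-Hermitian, $e^{tL}$ is a contraction.

Consider a sum $F=\sum_i\mathbf a_i$ with $\mathbf a_i$ linear in $\mathbf m_i$, and let $Q=\sum_i\max|\mathbf a_i|^2$. Then

$$\|F\|^2\le\mathcal E(F)\le CQ,\qquad\overline{|F|^4}\le CQ^2. \tag{7}$$

The first two inequalities follow from (a) and (b). For the third, note that a jump $F\to F'$ of moment $i$ changes $|F|^2$ by at most $2\max|\mathbf a_i|(|F|+|F'|)$. Reversibility then gives $\mathcal E(|F|^2)\le CQ\|F\|^2$, and we apply (b) to $|F|^2$.

The sum $X=\sum_ih_i^2$ is almost surely finite, because $2\mu>d$. By eqs. (1) and (7), omitting the fields with $i>N$, without altering the cluster dynamics, changes $G(t)$ by at most $Ct(\sum_{i>N}h_i^2)^{1/2}$. We can therefore work with finite sums, for which $A$ is bounded, as long as our estimates are uniform in $N$.

We now use a theorem of Wei [9]: a contraction semigroup on a Hilbert space obeys $\|e^{tL}\|\le e^{\pi/2-\Psi t}$, where $\Psi$ is the infimum of $\|(L-i\omega)f\|$ over real $\omega$ and normalized $f$ in the domain of $L$. Define

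$$\kappa=\min_{|\mathbf v|=1}\|\mathbf H'\times\mathbf v\|^2,\qquad\Omega^2=1+B^2+X.$$

The minimum over constant vectors is the same for real and complex $\mathbf v$. We claim that $\Psi\ge c\kappa/\Omega^2$.

To see this, let $\|f\|=1$, $f_1=(L-i\omega)f$ and $\delta=\|f_1\|$. Since $\kappa\le CX$, we may assume $\delta\le1/2$. The real part of $(f,f_1)$ gives $\mathcal E(f)\le\delta$. Hence $f=\mathbf v+\phi$, with $\mathbf v=\bar f$, $\|\phi\|^2\le\delta$ and $|\mathbf v|^2\ge1/2$. The scalar product of $f_1$ with $\mathbf v$ gives $|\omega|\le C\Omega$. Following an idea from hypocoercivity theory [10], we next take the scalar product with $F=\mathbf H'\times\mathbf v$. Because $\bar F=0$, this yields

$$\|F\|^2=(AF,\phi)+\mathcal E(F,f)+i\omega(F,\phi)+(F,f_1).$$

For this $F$ we have $Q\le C\|F\|^2$. In the uniaxial case this is condition (c), and in the multiaxial case it follows from $\|F\|^2=\frac23X|\mathbf v|^2$. Equation (7) and the Schwarz inequality then give $\mathcal E(F)\le C\|F\|^2$ and $\|AF\|\le C\Omega\|F\|$. Thus $\kappa/2\le\|F\|^2\le C\Omega^2\delta$, which proves the claim. We conclude that

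$$|G(t)|\le e^{\pi/2}\exp\left(-\frac{c\,\kappa\,t}{1+B^2+X}\right). \tag{8}$$

No assumption on the strength or the number of the fields has been made.

Let us first apply eq. (8) to the multiaxial case, where $B=0$ and $\kappa=2X/3$. Configurations in which $X$ exceeds a small fixed constant $X_0\le1/8$ contribute only $O(e^{-ct})$. For $X\le X_0$ we need $G(t)$ with a controlled relative error. Projection onto the constant functions [11] expresses its Laplace transform as

$$\tilde G(p)=\hat{\mathbf z}\cdot[p+K(p)]^{-1}\hat{\mathbf z},\qquad\mathbf v\cdot K(p)\mathbf v'=\big(A\mathbf v,(p+D-A')^{-1}A\mathbf v'\big). \tag{9}$$

Here $\mathbf v,\mathbf v'$ are real, the inverse is taken on functions of zero mean, and $A'f=Af-\overline{Af}$.

By (b), this inverse has norm at most 2 for ${\rm Re}\,p\ge-1/2$. In that half plane, therefore, $\|K\|\le4X/3$ and $\|dK/dp\|\le8X/3$. For real $p$ the matrix $K$ is real. It is also symmetric, because transposition amounts to $A'\to-A'$, which is undone by inverting all moments. It follows that ${\rm Im}[p+K(p)]\ge\frac23{\rm Im}\,p$ for ${\rm Im}\,p>0$. Hence the poles $p=-\gamma_k$ of $\tilde G$ in the half plane are real and simple, with residues $Z_k\ge0$. They lie in $|p|\le4X/3$ and are finite in number.

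For $|p|\ge1/2$ we have $\tilde G-1/p=O(X/|p|^2)$. Shifting the inversion contour to ${\rm Re}\,p=-1/2$ gives

$$G(t)=\sum_kZ_ke^{-\gamma_kt}+O(Xe^{-t/2}),\qquad\sum_kZ_k=1+O(X), \tag{10}$$

where the second relation follows by setting $t=0$.

Each rate satisfies $\gamma=\mathbf v\cdot K(-\gamma)\mathbf v$ for some real unit vector $\mathbf v$. With $P=(D-\gamma)^{-1}$ we use the identity

$$(D-\gamma-A')^{-1}=\sum_{l=0}^3P(A'P)^l+(PA')^2(D-\gamma-A')^{-1}(A'P)^2.$$

The odd terms do not contribute, by inversion symmetry. Since $DA\mathbf v=A\mathbf v$, the term $l=0$ contributes $2X/[3(1-\gamma)]$.

For $l=2$ we write $A_i=\mathbf h_i\times$ and $A'A\mathbf v=F_1+F_2$, where

$$F_1=\sum_i(A_i^2-\overline{A_i^2})\mathbf v,\qquad F_2=\sum_{i<j}\big[\mathbf h_i(\mathbf h_j\cdot\mathbf v)+\mathbf h_j(\mathbf h_i\cdot\mathbf v)-2(\mathbf h_i\cdot\mathbf h_j)\mathbf v\big].$$

These functions obey $DF_1=F_1$ and $DF_2=2F_2$. Each $\mathbf h_i$ has the isotropic covariance $h_i^2/3$. With $X_2=\sum_ih_i^4$ we thus find $\|F_1\|^2\le X_2$ and $\|F_2\|^2=\frac23(X^2-X_2)$. The term $l=2$ is therefore

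$$-\frac1{(1-\gamma)^2}\left[\frac{\|F_1\|^2}{1-\gamma}+\frac{\|F_2\|^2}{2-\gamma}\right]=-\frac{X^2}3+O(X^3+X_2).$$

The remainder is at most $2\|(A'P)^2A\mathbf v\|^2=O(X^3)$. Here we used $|F_1|,|F_2|\le H^2+2X$ and Khinchine's inequality $\overline{H^6}\le CX^3$. Solving for $\gamma$ gives

$$\gamma_k=\tfrac23X+\tfrac19X^2+O(X^3+X_2). \tag{11}$$

Since the $Z_k$ are nonnegative, eqs. (10) and (11) imply, with $\tau=2t/3$ and a fixed constant $C_1$,

$$G(t)=\exp\left[-\tau X-\tfrac19tX^2+E\right]+O(e^{-t/2}),\qquad|E|\le C_1(X+tX^3+tX_2). \tag{12}$$

We decrease $X_0$, if necessary, so that $C_1X_0\le1/27$.

It remains to average eq. (12). The numbers $x_i=h_i^2$ form a Poisson process with intensity $\rho(x)=\beta nV_dm^{2\beta}x^{-1-\beta}$, so that [12]

$$\big\langle e^{-\sum_ik(x_i)}\big\rangle=\exp\left[-\int_0^\infty\!dx\,\rho(x)\big(1-e^{-k(x)}\big)\right] \tag{13}$$

for $k\ge0$. In particular $\langle e^{-\tau X}\rangle=e^{-u}$, where, with $\lambda$ restored,

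$$u=\Gamma(1-\beta)\,nV_d\left(\frac{2m^2t}{3\lambda}\right)^\beta. \tag{14}$$

Suppose that $t\ge C$ and $u\le ct$, with $C$ large and $c$ small, and put $\Delta=u/t+u^3/t^2$. Under the normalized weight $e^{u-\tau X}$, the mean of $X$ is $X_*=\beta u/\tau\le X_0$. Its $l$th cumulant is $O(u/t^l)$, and the mean of $X_2$ is $O(u/t^2)$. By eq. (8), the lower bound in eq. (12) extends to $X>X_0$ at a cost $O(e^{-ct})$. Jensen's inequality for this weight then gives

$$\langle G\rangle\ge\exp\left[-u-\tfrac19tX_*^2-C\Delta\right]-Ce^{-ct}. \tag{15}$$

For the upper bound, note that $\Phi(X)=\tau X+tX^2/9-C_1(X+tX^3)$ is convex on $[0,X_0]$. It thus lies above its tangent at $X_*$, whose slope $s$ satisfies $s=\tau+O(1+u)$ and $s\ge t/2$. For $X\le X_0$ the exponential in eq. (12) is then at most

$$\exp\Big[-\Phi(X_*)+sX_*-\sum_ik(x_i)\Big],\qquad k(x)=sx-C_1tx\min(x,X_0)\ge tx/3.$$

We average this expression over all configurations with eq. (13). Replacing $k(x)$ by $sx$ changes the integral by at most $C_1t\int dx\,\rho(x)x^2e^{-tx/3}=O(u/t)$. After this replacement the integral equals $u(s/\tau)^\beta=u+(s-\tau)X_*+O(\Delta)$. The terms containing $s$ cancel, and

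$$\langle G\rangle\le\exp\left[-u-\tfrac19tX_*^2+C\Delta\right]+Ce^{-ct}. \tag{16}$$

When $u/t$ is small enough, the additive errors in eqs. (15) and (16) are exponentially small relative to the main terms. We arrive at

$$\ln\langle S_z(t)\rangle=-u-\frac{\beta^2u^2}{4\lambda t}+O\left(\frac u{\lambda t}+\frac{u^3}{(\lambda t)^2}+e^{-c\lambda t}\right), \tag{17}$$

for $\lambda t\ge C$ and $u\le c\lambda t$, with constants that depend only on $\beta$. Since $u\propto t^\beta$, these conditions are eventually met for every $\nu/W$. For $\beta<2/3$ the error tends to zero, so that the prefactor is determined as well. The case $\beta=1/2$ is eq. (3).

At all times eq. (8) gives $|\langle S_z\rangle|\le C(e^{-c\lambda t}+e^{-cu})$. For slow fluctuations the polarization is therefore exponentially bounded up to $\lambda t\sim(W/\lambda)^{2\beta/(1-\beta)}$, and eq. (17) takes over on this scale. This is consistent with the exponential decay seen in the simulations of Ref. [6] at $\nu/W=10^{-3}$, where the signal is unobservably small by the time of the crossover.

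We turn to the uniaxial case, under the general conditions (a)–(c) and (5). As recognized in Ref. [6], the relevant probes are those close to one cluster. Writing $\sigma=\sigma_1$ and $\mathbf e=\mathbf e_1$, we have

$$\mathbf H=h_1\sigma\mathbf N,\qquad\mathbf N=\mathbf e+\varepsilon\sigma\mathbf b,\qquad\varepsilon=r_1^\mu,\qquad\mathbf b=\frac Bm\hat{\mathbf z}+\sum_{j\ne1}\frac{\sigma_j\mathbf e_j}{r_j^\mu}. \tag{18}$$

We keep the clusters, their dynamics and $B/m$ fixed, and let the probe approach cluster 1. The moment $m$ may vary, subject to $m\ge m_0>0$. Then $\varepsilon\to0$ and $h_1\to\infty$.

By eq. (7), $\mathbf b$ converges in the energy norm $[\|f\|^2+\mathcal E(f)]^{1/2}$. Its limit $\mathbf b_*$ is obtained by replacing $r_j$ with the distance $R_j$ between clusters $j$ and 1. The sum can again be truncated, at an $N$ that grows fast enough along the limit. We will show that

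$$G(t)\to e_z^2\,e^{-g\Theta}\quad\text{if }\varepsilon^2t\to\Theta\in(0,\infty),\qquad g=\mathcal E(\sigma\mathbf b_{*\perp}), \tag{19}$$

where $\perp$ denotes the component perpendicular to $\mathbf e$.

For the component of $\hat{\mathbf z}$ along $\mathbf e$ we construct an approximate eigenfunction, as is customary for random evolutions [13]. Let $f=\varepsilon^2(\varepsilon^2-L)^{-1}\mathbf e$. Then $\|f\|\le1$, and for every test function $\psi$

$$(\psi,Af)-\mathcal E(\psi,f)=\varepsilon^2(\psi,f-\mathbf e). \tag{20}$$

The choice $\psi=f$ gives $\mathcal E(f)\le\varepsilon^2$. Thus $f=\mathbf v+\varepsilon\chi$, with $\mathbf v=\bar f$ and $\|\chi\|^2\le\mathcal E(\chi)\le1$. Every sequence has a subsequence along which $\mathbf v\to\mathbf v_*$, and $\chi\to\chi_*$ weakly in the energy norm. By (a), multiplication with a local function is continuous in this norm. Two kinds of test functions now determine the limit.

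First take $\psi=\sigma\boldsymbol\eta$, with a local vector function $\boldsymbol\eta$. Equation (20) becomes

$$(\boldsymbol\eta,\mathbf N\times f)=O(\varepsilon/h_1).$$

For constant $\boldsymbol\eta$ this shows that $\mathbf v_*=a\mathbf e$ with some number $a$. For $\boldsymbol\eta$ of zero mean we divide by $\varepsilon$ and obtain $(\boldsymbol\eta,\mathbf e\times[\chi_*-a\sigma\mathbf b_*])=0$. Hence

$$\chi_{*\perp}=a\sigma\mathbf b_{*\perp}+\text{const}. \tag{21}$$

Next take $\psi=\eta\mathbf N$, with a local scalar function $\eta$. This vector is parallel to $\mathbf H$, so the precession term vanishes exactly:

$$\mathcal E(\eta\mathbf N,\chi)=-\varepsilon(\eta\mathbf N,f-\mathbf e).$$

In the limit, $\mathcal E(\eta,\mathbf e\cdot\chi_*)=0$ for all $\eta$, so $\mathbf e\cdot\chi_*$ is constant. For $\eta=1$ we may divide by $\varepsilon$ once more, which gives $\mathcal E(\sigma\mathbf b_*,\chi_*)=1-a$. By eq. (21) the left side equals $ag$. Therefore $a=1/(1+g)$ for every subsequence, and $f\to\mathbf e/(1+g)$ in norm.

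It follows that $(L+\varepsilon^2g)f=\varepsilon^2[(1+g)f-\mathbf e]=o(\varepsilon^2)$. Since $e^{tL}$ is a contraction, $\|e^{tL}f-e^{-\varepsilon^2gt}f\|\le t\,o(\varepsilon^2)$, and so

$$e^{tL}\mathbf e\to e^{-g\Theta}\mathbf e. \tag{22}$$

For the transverse component, let $f(t)=e^{tL}\mathbf e'$ with a constant unit vector $\mathbf e'\perp\mathbf e$. Put $\mathbf v=\bar f$, $\phi=f-\mathbf v$ and $\mathbf q=\overline{\sigma f}$. We estimate the time averages of $\|\phi\|^2$, $|\mathbf v_\perp|^2$ and $(\mathbf e\cdot\mathbf v)^2$ over the interval $[0,1/\varepsilon]$.

From $d\|f\|^2/dt=-2\mathcal E(f)$ we have $\int_0^\infty\mathcal E(f)\,dt\le1/2$. As $|\mathbf q|^2\le\|\phi\|^2\le\mathcal E(f)$, the averages of $|\mathbf q|^2$ and $\|\phi\|^2$ are $O(\varepsilon)$. The equation $\dot f=Lf$ gives

$$\dot{\mathbf v}=h_1[\mathbf e\times\mathbf q+O(\varepsilon)],\qquad\dot{\mathbf q}=h_1[\mathbf e\times\mathbf v+O(\varepsilon)]+O(1),$$

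and hence

$$\frac1{h_1}\frac d{dt}\,\mathbf q\cdot(\mathbf e\times\mathbf v)=|\mathbf v_\perp|^2-|\mathbf q_\perp|^2+O(\varepsilon+1/h_1).$$

The average of $|\mathbf v_\perp|^2$ is therefore $O(\varepsilon+1/h_1)$. Finally, $d(\mathbf N,f)/dt=-\varepsilon\mathcal E(\sigma\mathbf b,f)$, and the Schwarz inequality gives $\mathbf e\cdot\mathbf v=O(\varepsilon^{1/2})$ on the whole interval.

Altogether the average of $\|f\|^2$ tends to zero. Since $\|f\|$ never increases, $\|f(t)\|\to0$ for all $t\ge1/\varepsilon$. Together with eq. (22) this proves eq. (19).

To average over configurations we use the Palm inversion formula [12],

$$\langle S_z(t)\rangle=n\Big\langle\int_{\mathcal V}d^dr\,G(t;\mathbf r)\Big\rangle_0. \tag{23}$$

Here $\langle\dots\rangle_0$ is the average seen from a typical cluster, which we label 1. The region $\mathcal V$ is its Voronoi cell, and $\mathbf r$ is the position of the probe relative to it. After the substitution $\mathbf r=t^{-1/2\mu}\mathbf y$, eq. (19) applies at each $\mathbf y\ne0$ with $\Theta=y^{2\mu}$. We still have to justify taking the limit inside eq. (23), and eq. (8) does this.

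Let $\vartheta_j$ be the angle between $\mathbf e$ and $\mathbf e_j$. Every real unit vector satisfies $|\mathbf e\times\mathbf v|+|\mathbf e_j\times\mathbf v|\ge\sin\vartheta_j$. Condition (c) thus gives $\kappa\ge cm^2r_j^{-2\mu}\sin^2\vartheta_j$ for each $j\ne1$. To bound $h_1^2/\kappa$, we choose for $j$ the nearest neighbor of cluster 1, at distance $R$ and angle $\vartheta$, and use $r_j\le r_1+R$. For the rest of $\Omega^2/\kappa$ we choose $j=2$. With constants that now depend on $m_0$ and $B/m$,

$$\frac{\Omega^2}\kappa\le C\left[\frac{(R/r_1)^{2\mu}}{\sin^2\vartheta}+\zeta\right],\qquad\zeta=\frac1{\sin^2\vartheta}+\frac\Lambda{\sin^2\vartheta_2}. \tag{24}$$

Consequently

$$|G|\le M_1+M_2,\qquad M_1=Ce^{-c(y/R)^{2\mu}\sin^2\vartheta},\qquad M_2=Ce^{-ct/\zeta}. \tag{25}$$

Both neighbors were selected by position alone, so each angle is isotropically distributed and independent of the positions. As $\beta<1$, the average of $\sin^{-2\beta}\vartheta$ is finite, and eq. (5) gives $\langle\zeta^\beta\rangle<\infty$. Since $t^\beta M_2\le C\zeta^\beta$, dominated convergence yields $\langle M_2\rangle=o(t^{-\beta})$.

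The function $M_1$ does not depend on $t$, and $\int d^dy\,M_1=CR^d\sin^{-2\beta}\vartheta$. This has a finite average, because the balls of radius $R/2$ around the clusters are disjoint, so that $nV_d\langle(R/2)^d\rangle_0\le1$.

Now clip $G$ to the interval $[-M_1,M_1]$. This changes it by at most $M_2$, and hence changes eq. (23) by $o(t^{-\beta})$. It does not change the limit at fixed $\mathbf y$, since $\zeta$ stays bounded as $\mathbf r\to0$. Dominated convergence applies to the clipped function. With $\int d^dy\,e^{-gy^{2\mu}}=V_d\Gamma(1+\beta)g^{-\beta}$ we obtain

$$\lim_{t\to\infty}t^\beta\langle S_z(t)\rangle=nV_d\,\Gamma(1+\beta)\,\big\langle e_z^2\,g^{-\beta}\big\rangle_0. \tag{26}$$

The amplitude is finite by the above bound, and positive because $g<\infty$. Since $m$ was allowed to vary, the convergence is uniform in $m\ge m_0$.

For independent moments at Poisson positions the amplitude can be evaluated. Equation (4) gives

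$$g=4\nu Y+2\nu(B/m)^2(1-e_z^2),\qquad Y=\sum_{j\ne1}\frac{\sin^2\vartheta_j}{R_j^{2\mu}}.$$

One half of $4\nu Y$ comes from flips of cluster 1, and the other half from flips of the remaining clusters. Seen from cluster 1, these again form a Poisson process [12]. Hence $Y$ is independent of $\mathbf e$, and

$$\langle e^{-sY}\rangle_0=\exp[-nV_d\Gamma(1-\beta)I_\beta s^\beta],\qquad I_\beta=\langle\sin^{2\beta}\vartheta\rangle=\frac{\sqrt\pi\,\Gamma(1+\beta)}{2\Gamma(\frac32+\beta)}.$$

Integration against $s^{\beta-1}/\Gamma(\beta)$ gives $\langle Y^{-\beta}\rangle_0=[nV_d\Gamma(1+\beta)\Gamma(1-\beta)I_\beta]^{-1}$. For $B=0$ the density cancels in eq. (26), and

$$\langle S_z(t)\rangle\simeq\frac{2\,\Gamma(\frac32+\beta)\sin\pi\beta}{3\pi^{3/2}\beta}\,(4\nu t)^{-\beta}. \tag{27}$$

This holds for every $\nu/W$, and it reduces to eq. (2) for $\beta=1/2$. By the uniformity just noted, $\nu t\gg1$ suffices for eq. (27) throughout the range $\nu\lesssim W$.

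For independent flips, $G$ depends only on the set of vectors $\pm\mathbf h_i$. Suppose that the moment sizes are independent and random with $\langle m^{2\beta}\rangle<\infty$, or that the full dipolar tensor is used in $d=\mu=3$. These vectors then still form an isotropic Poisson process with the same power law intensity, up to a constant factor, and eq. (27) is unchanged. If the flip rates are independent random numbers in a compact positive interval, then $g=2\sum_j(\nu_1+\nu_j)R_j^{-2\mu}\sin^2\vartheta_j$. The same calculation replaces $(4\nu)^{-\beta}$ by $\big\langle1/\langle(2\nu+2\nu')^\beta\rangle_{\nu'}\big\rangle_\nu$.

A longitudinal field increases $g$. For independent moments the amplitude (26) therefore decreases strictly with $|B|$, and by monotone convergence it falls as $|B|^{-2\beta}$ for large fields. This is opposite to the usual decoupling effect. The probes that carry the tail feel a cluster field much larger than $B$, and the applied field makes their precession axis tilt at each flip. The limit $t\to\infty$ is taken first here, so there is no conflict with decoupling at fixed time.

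In summary, the bound (8) controls all cluster configurations at any fluctuation rate, and it reduces the long-time problem to two tractable situations. For cubic moments, probes in large voids give the stretched exponential (17). For uniaxial moments, probes close to one cluster give the power law (26), which requires neither Poisson positions nor independent moments. In the original model its amplitude (27) is a pure number. A measurement of this tail would thus determine $\nu$ without knowledge of the concentration or the size of the moments.

Some limits of these results should be noted. We have treated point clusters, and a minimal distance between probe and cluster is expected to cut off the power law eventually. We have not estimated the rate of convergence in eq. (26). Equation (17) was derived for independent moments, zero applied field and the isotropic coupling $\mathbf m/r^\mu$. Conditions (b) and (c) are verified in [7] for summable interactions, which include dipolar couplings in a layer but not in three dimensions. That case remains open, as does glassy cluster dynamics without a spectral gap.

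---

[1] R. Kubo and T. Toyabe, in *Magnetic Resonance and Relaxation*, edited by R. Blinc (North-Holland, Amsterdam, 1967), p. 810.

[2] Y. J. Uemura, T. Yamazaki, D. R. Harshman, M. Senba, and E. J. Ansaldo, Phys. Rev. B **31**, 546 (1985).

[3] J. Choi *et al.*, Phys. Rev. Lett. **118**, 093601 (2017); E. J. Davis *et al.*, Nat. Phys. **19**, 836 (2023); C. M. Selco *et al.*, arXiv:2511.07785.

[4] T. U. Ito and R. Kadono, arXiv:2310.19281; E. F. Arguelles and O. Sugino, arXiv:2603.23137.

[5] M. Hiraishi *et al.*, arXiv:2603.00852.

[6] F. Scheffler and P. Maass, arXiv:cond-mat/0110553; Europhys. Lett. **62**, 439 (2003).

[7] For Poisson positions, the mean of $\Lambda$ at given $r_2$ is $1+r_2^{2\mu}+Cnr_2^d$, so eq. (5) holds. If the clusters keep a minimal mutual distance, then $\Lambda\le Cr_2^{2\mu}$, and $\langle r_2^d\rangle<\infty$ suffices. This includes independently diluted lattices with a uniformly placed probe.

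For symmetric couplings $J_{ij}$, measured in units of $k_BT$, take the Glauber rates $\nu(1-\sigma_i\tanh\varphi_i)$ with $\varphi_i=\sum_{j\ne i}J_{ij}\sigma_j$. Suppose that $\sum_j|J_{ij}|\le J<1$ for all $i$ and all configurations. The forward and backward rates of a flip add up to $\epsilon=2\nu$. The largest changes of a rate under flips of the other moments sum to $M\le2\nu J$. For $M<\epsilon$ there is a unique stationary state, and expectations of local functions converge to it uniformly with rate $\epsilon-M$ [T. M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985), Theorem I.4.1]. This state is the reversible, inversion symmetric Gibbs state. Hence (a) holds, and the spectral theorem gives (b) with $\lambda=2\nu(1-J)$.

To obtain (c), let $\xi_i=\sigma_i-\tanh\varphi_i$, which has zero mean given the other moments. Then $\overline{\xi_i\sigma_j}=\delta_{ij}\overline{\cosh^{-2}\varphi_i}$ and $\overline{\xi_i^2}\le1$. For $i\ne j$ we have $|\overline{\xi_i\xi_j}|=|\overline{\xi_i\tanh\varphi_j}|\le|J_{ij}|$. The Schwarz inequality for $\sum a_i\xi_i$ and $\sum a_i\sigma_i$ gives (c) with $c=1/[(1+J)\cosh^4J]$.

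[8] R. Kubo, J. Math. Phys. **4**, 174 (1963).

[9] D. Wei, Sci. China Math. **64**, 507 (2021); arXiv:1811.11904, Theorem 1.3.

[10] J. Dolbeault, C. Mouhot, and C. Schmeiser, Trans. Amer. Math. Soc. **367**, 3807 (2015).

[11] H. Mori, Prog. Theor. Phys. **33**, 423 (1965).

[12] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, Cambridge, 2017).

[13] T. G. Kurtz, J. Funct. Anal. **12**, 55 (1973).
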